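\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The thinned confluent hypergeometric process]{A short proof of the asymptotics of the thinned confluent hypergeometric process in the super-exponential region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K_s^{(\alpha,\beta)}$ be the integral operator on $L^2(-s,s)$ with the confluent hypergeometric kernel. Dai, Yao and Zhai found the asymptotics of $\det(I-\gamma\K_s^{(\alpha,\beta)})$ as $s\to+\infty$ and $\gamma\to1^-$ in the super-exponential region, by a Riemann--Hilbert analysis. We deduce their theorem from the known large gap formula for $\gamma=1$, applied with the parameters $\alpha,\alpha+1,\alpha+2,\dots$. The main steps are one Cauchy integral, one Schur complement and Laplace's method. The error term improves from $O(s^{-1/2}\ln s)$ to $O(s^{-1/2})$, and to $O(s^{-1})$ when $\beta=0$.
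\end{abstract}

\maketitle

\section{Introduction}

A determinantal point process on the real line is a random configuration whose correlation functions are the minors $\det[K(x_i,x_j)]$ of a single kernel $K$; see \cite{Sosh}. Keep each particle independently with probability $\gamma\in[0,1]$. The probability that $(-s,s)$ is then empty equals $\det(I-\gamma\K_s)$, where $\K_s$ is the operator with kernel $K$ on $L^2(-s,s)$. For the sine kernel, the logarithm of this probability is of order $s$ when $0<\gamma<1$ is fixed, and of order $s^2$ when $\gamma=1$. The passage between the two regimes was studied by Bothner, Deift, Its and Krasovsky \cite{BDIK}. Related results for the Airy and Bessel kernels are in \cite{Both}.

We are concerned with the confluent hypergeometric kernel \cite{BO,DKV}. Let $\alpha>-\frac12$ and $\beta\in i\R$, let $\phi(a,b,z)={}_1F_1(a;b;z)$ be Kummer's function, and put
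\[
\rho_\alpha(x)=|x|^{2\alpha}e^{-\pi i\beta\sgn x},\qquad
A_\alpha(z)=e^{-iz}\phi(1+\alpha+\beta,1+2\alpha,2iz),\qquad
B_\alpha(z)=\overline{A_\alpha(\bar z)}.
\]
The kernel is $K^{(\alpha,\beta)}(x,y)=\sqrt{\rho_\alpha(x)\rho_\alpha(y)}\,L_\alpha(x,y)$, where
\begin{equation}\label{eq:L}
L_\alpha(z,\zeta)=c_\alpha\frac{A_\alpha(z)B_\alpha(\zeta)-A_\alpha(\zeta)B_\alpha(z)}{z-\zeta},\qquad
c_\alpha=\frac{4^\alpha\,\Gamma(1+\alpha+\beta)\Gamma(1+\alpha-\beta)}{2\pi i\,\Gamma(1+2\alpha)^2}.
\end{equation}
The weight $\rho_\alpha$ is positive on $\R\setminus\{0\}$, and $L_\alpha$ is entire, symmetric, and real on $\R^2$. The case $\beta=0$ is the type-I Bessel kernel, and $\alpha=\beta=0$ is the sine kernel.

Write $\K_s^{(\alpha,\beta)}$ for the corresponding trace class operator on $L^2(-s,s)$, and set $D_\alpha(s)=\det(I-\K_s^{(\alpha,\beta)})$. Deift, Krasovsky and Vasilevska \cite[Theorem 1]{DKV} proved that, for all $\alpha>-\frac12$ and $\beta\in i\R$, as $s\to+\infty$,
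\begin{equation}\label{eq:DKV}
D_\alpha(s)=\frac{\sqrt\pi\,G^2(\frac12)\,G(1+2\alpha)}{2^{2\alpha^2}G(1+\alpha+\beta)G(1+\alpha-\beta)}\,
e^{-\frac{s^2}2+2\alpha s}s^{-\frac14-\alpha^2+\beta^2}\bigl(1+O(s^{-1})\bigr),
\end{equation}
where $G$ is the Barnes function; see also \cite{XZ}. The case of fixed $\gamma<1$ is treated in \cite{DZ}. Dai, Yao and Zhai \cite{DYZ} then determined the asymptotics when $1-\gamma$ is at most $e^{-2s}$ times a power of $s$. Their proof is a steepest descent analysis of a Riemann--Hilbert problem, with a global parametrix, three local parametrices and the removal of a pole. A differential identity is then integrated over successive ranges of $s$, and the constant of integration is taken from \eqref{eq:DKV}.

We give a shorter proof. The determinant is the generating function of the probabilities of finding exactly $m$ particles in $(-s,s)$. Each of these is an $m$-fold integral of a determinant of the resolvent kernel, and we evaluate it in three steps.
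\begin{enumerate}
\item Cauchy's formula bounds the resolvent kernel. As a result, the integrand is an explicit function, sharply peaked near the origin, times a bounded analytic amplitude.
\item Placing a particle at the origin changes $\alpha$ into $\alpha+1$. The amplitude at the origin is therefore an explicit multiple of $D_{\alpha+m}(s)/D_\alpha(s)$, which is known from \eqref{eq:DKV}.
\item Laplace's method evaluates the integral.
\end{enumerate}

Apart from textbook formulas, we quote two results. The first is \eqref{eq:DKV}, whose proof in \cite{DKV} uses Riemann--Hilbert methods and is not repeated here. It concerns only $\gamma=1$. It is also an input in \cite{DYZ}, where it supplies the constant; we use the whole formula, and at shifted values of $\alpha$. The second is that $K^{(\alpha,\beta)}$ defines an operator $\K$ on $L^2(\R)$ with
\begin{equation}\label{eq:contraction}
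0\le\K\le I.
\end{equation}
This holds because the kernel is a scaling limit of kernels of orthogonal projections \cite[Section 2]{DKV}. In fact $\K$ is itself an orthogonal projection \cite{Buf,Gor}. No lemma of \cite{DYZ} is used.

The ingredients have the following antecedents. The shift $\alpha\mapsto\alpha+1$ is Bufetov's Palm hierarchy \cite{Buf}; we include a direct proof of the identity we need. Fixed particle counts at the hard edge of $\beta$-ensembles are studied through an ensemble with a shifted exponent in \cite[Section 3.4]{LG}, which is the closest use of this device known to us. That a few particles in a large gap gather near its centre is the Coulomb fluid picture of Dyson \cite{Dyson}; see also \cite{FW}. Step (1) is a weighted $L^2$ version of the classical Bernstein--Walsh argument, in the spirit of Widom \cite{Widom}. For other complex-analytic bounds on the eigenvalues of the sine kernel, see \cite{Kul}. For that kernel, the fixed-count probabilities were obtained by Basor, Tracy and Widom \cite{BTW,TW}, one of their routes being through the eigenvalue asymptotics of Fuchs \cite{Fuchs} and Slepian \cite{Slep}. We go in the opposite direction.

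Section~\ref{sec:results} contains the statements. Steps (1) and (2) rest on two lemmas about the resolvent kernel, proved in Section~\ref{sec:resolvent}. The asymptotic analysis is in Section~\ref{sec:asymptotics}, and Section~\ref{sec:proof} sums the generating function. Two properties of $L_\alpha$ are checked in the Appendix.

\subsection*{Notations}
\begin{itemize}
\item The parameters $\alpha,\beta$ are fixed, and we drop them from the notation when no confusion can arise. Constants, including those implied by $O(\cdot)$, may depend on $\alpha,\beta,\chi$ and on the fixed integers $k,m$. Unless stated otherwise, they depend on nothing else.
\item $h_k=\int_\R\pi_k^2\,w\,dx$, where $\pi_k$ is the monic orthogonal polynomial of degree $k$ for the weight $w(x)=e^{-\pi i\beta}\rho_\alpha(x)e^{-x^2}$. This is the normalization of \cite{DYZ}. We put
\[
\omega_k=\frac{h_ke^{\pi i\beta}}{2\pi}(4s)^{-\frac12-k-\alpha}e^{2s}>0 .
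\]
\item $\delta_s=s^{-1/2}$ if $\beta\ne0$, and $\delta_s=s^{-1}$ if $\beta=0$.
\item $\Delta(z)=\prod_{i<j}(z_j-z_i)$. Powers and square roots take their principal values.
\end{itemize}

\section{Statement of results}\label{sec:results}

The following is the main theorem of \cite{DYZ}, with a smaller error term.

\begin{theorem}\label{thm:main}
Let $\alpha>-\frac12$, $\beta\in i\R$ and $\chi\in\R$, and put $p=\max\{1,\lfloor\chi+\frac32\rfloor\}$. As $s\to+\infty$,
\begin{multline}\label{eq:main}
\det(I-\gamma\K_s^{(\alpha,\beta)})=e^{-\frac{s^2}2+2\alpha s}s^{-\frac14-\alpha^2+\beta^2}
\frac{\sqrt\pi\,G^2(\frac12)\,G(1+2\alpha)}{2^{2\alpha^2}G(1+\alpha+\beta)G(1+\alpha-\beta)}\\
\times\prod_{k=0}^{p-1}\Bigl(1+\frac{h_ke^{\pi i\beta}}{2\pi}(4s)^{-\frac12-k-\alpha}e^{2s-\nu}\Bigr)\bigl(1+O(\delta_s)\bigr),
\end{multline}
uniformly for all $\gamma\le1$ such that $\nu=-\ln(1-\gamma)$ satisfies
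\begin{equation}\label{eq:region}
2s-(\chi+\alpha)\ln(4s)\le\nu\le+\infty .
\end{equation}
\end{theorem}

\begin{remark}
The type-I Bessel and sine kernels are covered with error $O(s^{-1})$. For the sine kernel, $h_k=\sqrt\pi\,2^{-k}k!$ and $\omega_k=\pi^{-1/2}k!\,2^{-3k-2}s^{-1/2-k}e^{2s}$. In that case \eqref{eq:main} goes back to \cite[Theorem 1.12]{BDIK}.
\end{remark}

Let $\lambda_0\ge\lambda_1\ge\cdots$ be the nonzero eigenvalues of $\K_s=\K_s^{(\alpha,\beta)}$. They lie in $(0,1]$ by \eqref{eq:contraction}, and none equals $1$. Indeed, if $\K_s\psi=\psi$, then \eqref{eq:contraction} forces $\K\psi$ to vanish outside $(-s,s)$. Since $\K\psi/\sqrt\rho$ extends to an entire function, $\psi=0$. We may therefore define
\[
\mu_j=\frac{\lambda_j}{1-\lambda_j},\qquad r_m=\sum_{j_1<\dots<j_m}\mu_{j_1}\cdots\mu_{j_m},\qquad r_0=1 .
\]
Since $1-\gamma\lambda_j=(1-\lambda_j)(1+e^{-\nu}\mu_j)$, we have
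\begin{equation}\label{eq:gen}
\det(I-\gamma\K_s)=D_\alpha(s)\sum_{m\ge0}r_me^{-m\nu}.
\end{equation}
Thus $r_mD_\alpha(s)$ is the probability of finding exactly $m$ particles in $(-s,s)$. Newton's inequalities for elementary symmetric functions \cite[Section 2.22]{HLP} give
\begin{equation}\label{eq:newton}
r_{m-1}r_{m+1}\le r_m^2,\qquad m\ge1 .
\end{equation}
We shall deduce Theorem~\ref{thm:main} from the following result.

\begin{theorem}\label{thm:counts}
For each fixed $m\ge1$, we have $r_m=\omega_0\omega_1\cdots\omega_{m-1}\bigl(1+O(\delta_s)\bigr)$ as $s\to+\infty$.
\end{theorem}

\subsection*{Application}
The eigenvalue asymptotics of \cite{DYZ} also follow, now with a rate. They are not needed for Theorem~\ref{thm:main}.

\begin{corollary}
For each fixed $k\ge0$, we have $1-\lambda_k=\omega_k^{-1}\bigl(1+O(\delta_s)\bigr)$ as $s\to+\infty$.
\end{corollary}

\begin{proof}
Let $f(z)=\prod_j(1+\mu_jz/\omega_k)=\sum_mb_mz^m$, so that $b_m=r_m\omega_k^{-m}$. By Theorem~\ref{thm:counts}, the ratio $b_{m+1}/b_m$ is of exact order $s^{k-m}$ for $m\le k+1$, and it equals $1+O(\delta_s)$ for $m=k$. By \eqref{eq:newton}, all later ratios are $O(s^{-1})$, uniformly in $m$. Hence
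\[
f(z)/b_k=z^k(1+z)+O(\delta_s),\qquad |z|\le2 .
\]
By Rouch\'e's theorem, $f$ has $k$ zeros in $|z|<\frac12$ and $k+1$ zeros in $|z|<2$. So its $(k+1)$-st zero $-\omega_k/\mu_k$ lies in $\frac12\le|z|<2$, and the last display shows that it equals $-1+O(\delta_s)$. Finally, $1-\lambda_k=1/(1+\mu_k)$.
\end{proof}

\section{The resolvent kernel}\label{sec:resolvent}

\subsection{A pointwise bound}
Let $\psi_j$ be real orthonormal eigenfunctions of $\K_s$ for the eigenvalues $\lambda_j$, extended by zero to $\R$. Define entire functions
\[
F_j(z)=\frac1{\sqrt{\lambda_j(1-\lambda_j)}}\int_{-s}^sL_\alpha(z,y)\sqrt{\rho(y)}\,\psi_j(y)\,dy .
\]

\begin{lemma}\label{lem:bound}
There is a constant $C=C(\alpha,\beta)$ such that, for all $t\ge s>0$ and $|z|<t$,
\[
\Bigl(\sum_j|F_j(z)|^2\Bigr)^{1/2}\le M_t(z):=C\,t^{-\alpha}(t-|z|)^{-1/2}\bigl|e^{\sqrt{t^2-z^2}}\bigr| .
\]
\end{lemma}

\begin{proof}
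By duality in $\ell^2$, it suffices to show $|F(z)|\le M_t(z)$ for every finite sum $F=\sum a_jF_j$ with $\sum|a_j|^2=1$. On $\R$ we have $\sqrt\rho\,F=\K u$, where $u=\sum a_j(\lambda_j(1-\lambda_j))^{-1/2}\psi_j$. Let $E=\{x\in\R:|x|\ge t\}$. Since $\K^2\le\K$ by \eqref{eq:contraction},
\begin{equation}\label{eq:outside}
\int_E|F|^2\rho\,dx\le\|\K u\|^2-\|\K_su\|^2\le\langle(\K_s-\K_s^2)u,u\rangle=1 .
\end{equation}

The function $g(z)=\sqrt{t^2-z^2}$ is analytic in $\C\setminus E$. It satisfies $\re g(z)\ge|\im z|$, because
\[
2(\re g)^2=|t^2-z^2|+t^2-\re z^2\ge|z|^2-\re z^2=2(\im z)^2 .
\]
Put
\[
H(z)=F(z)\,e^{-g(z)}\,(t+g(z))^{\alpha}.
\]
This function is analytic in $\C\setminus E$ and has continuous boundary values $H_\pm$ on the two sides of $E$. There $g_\pm$ is purely imaginary, so $|t+g_\pm(x)|=|x|$ and $|H_\pm(x)|=|F(x)||x|^\alpha$. By \eqref{eq:growth} in the Appendix, $zH(z)$ is bounded as $z\to\infty$. Cauchy's formula therefore gives
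\[
H(z)=\frac1{2\pi i}\int_E\frac{H_+(x)-H_-(x)}{x-z}\,dx,\qquad z\in\C\setminus E .
\]
Let $|z|<t$. Then $\int_E|x-z|^{-2}dx\le2/(t-|z|)$. Also $|x|^{2\alpha}\le e^{\pi|\beta|}\rho(x)$. The Cauchy--Schwarz inequality and \eqref{eq:outside} yield $|H(z)|\le C(t-|z|)^{-1/2}$. Since $t\le|t+g(z)|\le3t$, the lemma follows.
\end{proof}

By the lemma, the series $R(z,\zeta)=\sum_jF_j(z)F_j(\zeta)$ converges absolutely. As $t$ is arbitrary, its partial sums are locally bounded on $\C^2$. So $R$ is entire, and
\begin{equation}\label{eq:Rbound}
|R(z,\zeta)|\le M_t(z)M_t(\zeta),\qquad t\ge s,\quad |z|,|\zeta|<t .
\end{equation}
On $(-s,s)$ we have $\sqrt\rho\,F_j=\sqrt{\mu_j}\,\psi_j$. Hence $\sqrt{\rho(x)\rho(y)}\,R(x,y)$ is the kernel of $\K_s(I-\K_s)^{-1}$, whose nonzero eigenvalues are the $\mu_j$. The Fredholm series of this operator gives
\begin{equation}\label{eq:rm}
r_m=\frac1{m!}\int_{(-s,s)^m}\det[R(x_i,x_j)]_{i,j=1}^m\prod_{i=1}^m\rho(x_i)\,dx_i .
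\end{equation}

\subsection{Particles at the origin}
The entire function $\det[R(z_i,\zeta_j)]_{i,j=1}^m$ is antisymmetric in $z$ and in $\zeta$, so it is divisible by $\Delta(z)\Delta(\zeta)$. Therefore
\[
J_m^{\alpha}(z_1,\dots,z_m)=D_\alpha(s)\,\frac{\det[R(z_i,z_j)]_{i,j=1}^m}{\Delta(z)^2}
\]
is entire. We put $J_0^\alpha=D_\alpha(s)$.

\begin{lemma}\label{lem:origin}
We have $J_m^\alpha(0,\dots,0)=\kappa_\alpha\kappa_{\alpha+1}\cdots\kappa_{\alpha+m-1}\,D_{\alpha+m}(s)$, where
\begin{equation}\label{eq:kappa}
\kappa_\alpha=\frac{4^\alpha\,\Gamma(1+\alpha+\beta)\Gamma(1+\alpha-\beta)}{\pi\,\Gamma(1+2\alpha)\Gamma(2+2\alpha)} .
\end{equation}
\end{lemma}

\begin{proof}
We use the classical formula for Fredholm minors: for $x_1,\dots,x_m\in(-s,s)$,
\begin{equation}\label{eq:minor}
\Delta(x)^2J_m^\alpha(x)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{(-s,s)^n}\det[L_\alpha(x_i,x_j)]_{i,j=1}^{m+n}\prod_{i=m+1}^{m+n}\rho_\alpha(x_i)\,dx_i .
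\end{equation}
It follows by comparing the terms of degree $m$ in a bounded function $f$ in the Fredholm series of the two sides of
\[
\det(I-\K_s+f\K_s)=D_\alpha(s)\det\bigl(I+f\K_s(I-\K_s)^{-1}\bigr).
\]
Both sides of \eqref{eq:minor} are continuous, so it holds at every point.

By Lemma~\ref{lem:shift} in the Appendix, $L_\alpha(0,0)=\kappa_\alpha$ and
\[
L_\alpha(x,y)-\frac{L_\alpha(x,0)L_\alpha(0,y)}{L_\alpha(0,0)}=xy\,L_{\alpha+1}(x,y).
\]
Set $x_m=0$ in \eqref{eq:minor} and take the Schur complement of the $(m,m)$ entry:
\[
\det[L_\alpha(x_i,x_j)]_{i,j=1}^{m+n}=\kappa_\alpha\Bigl(\prod_{i\ne m}x_i^2\Bigr)\det[L_{\alpha+1}(x_i,x_j)]_{i,j\ne m}.
\]
The factors $x_i^2$ with $i>m$ turn $\rho_\alpha$ into $\rho_{\alpha+1}$. Those with $i<m$ cancel against the same factors in $\Delta(x)^2$. Comparing with \eqref{eq:minor} for $\alpha+1$ and $m-1$, we obtain
\[
J_m^\alpha(x_1,\dots,x_{m-1},0)=\kappa_\alpha\,J_{m-1}^{\alpha+1}(x_1,\dots,x_{m-1}),
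\]
first for distinct nonzero $x_i$, and then for all $x_i$ by continuity. Iterating $m$ times proves the lemma.
\end{proof}

\section{Asymptotic analysis of $r_m$ as $s\to+\infty$}\label{sec:asymptotics}

In this section we prove Theorem~\ref{thm:counts}. Fix $m\ge1$ and put
\[
N=\sum_{k=0}^{m-1}(1+2k+2\alpha)=m^2+2m\alpha .
\]

\subsection{Normalization}
Let $S(z,\zeta)=s^{1+2\alpha}R(sz,s\zeta)$. Then \eqref{eq:rm} becomes
\begin{equation}\label{eq:rmscaled}
r_m=\frac1{m!}\int_{(-1,1)^m}\det[S(x_i,x_j)]_{i,j=1}^m\prod_{i=1}^m\rho(x_i)\,dx_i .
\end{equation}
Taking $t=s$ in \eqref{eq:Rbound} gives
\begin{equation}\label{eq:S1}
|S(z,\zeta)|\le C\bigl|e^{s\sqrt{1-z^2}}\,e^{s\sqrt{1-\zeta^2}}\bigr|,\qquad|z|,|\zeta|\le\tfrac34 .
\end{equation}
Taking $t=1.1s$, and noting that $2\sqrt{1.21-0.25}<1.96$, gives
\begin{equation}\label{eq:S2}
S(x,x)\le Ce^{1.96s},\qquad x\in\R,\quad\tfrac12\le|x|\le1 .
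\end{equation}
Define the amplitude $\Theta$, analytic in the polydisc $|z_i|<1$, by
\begin{equation}\label{eq:Theta}
\det[S(z_i,z_j)]_{i,j=1}^m=\Theta(z)\,\Delta(z)^2\exp\Bigl(2s\sum_{i=1}^m\sqrt{1-z_i^2}\Bigr).
\end{equation}

\subsection{The amplitude}

\begin{lemma}\label{lem:Theta}
The function $\Theta$ and its partial derivatives of first and second order are bounded on $[-\frac12,\frac12]^m$, uniformly in $s$. Moreover,
\[
\Theta(0)=(2\pi)^{-m}\,2^{-N}\bigl(1+O(s^{-1})\bigr),\qquad s\to+\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:S1}, $|\Theta\Delta^2|\le C$ when all $|z_i|\le\frac34$. Fix distinct radii $\tau_1,\dots,\tau_m\in[\frac23,\frac34]$. On the torus $|z_i|=\tau_i$ the function $|\Delta|$ is bounded away from zero, so $|\Theta|\le C$ there. By the maximum principle, $|\Theta|\le C$ when all $|z_i|\le\frac23$. Cauchy's estimates give the first claim.

By the definitions and Lemma~\ref{lem:origin},
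\[
\Theta(0)=s^Ne^{-2ms}\,\frac{J_m^\alpha(0,\dots,0)}{D_\alpha(s)}
=s^Ne^{-2ms}\prod_{k=0}^{m-1}\frac{\kappa_{\alpha+k}\,D_{\alpha+k+1}(s)}{D_{\alpha+k}(s)} .
\]
From \eqref{eq:DKV} and $G(z+1)=\Gamma(z)G(z)$,
\[
\frac{D_{\alpha+1}(s)}{D_\alpha(s)}=\frac{\Gamma(1+2\alpha)\Gamma(2+2\alpha)}{\Gamma(1+\alpha+\beta)\Gamma(1+\alpha-\beta)}\,\frac{e^{2s}}{2^{2+4\alpha}s^{1+2\alpha}}\bigl(1+O(s^{-1})\bigr).
\]
The gamma functions cancel against those in \eqref{eq:kappa}, leaving
\[
\frac{\kappa_\alpha D_{\alpha+1}(s)}{D_\alpha(s)}=\frac{e^{2s}}{2\pi(2s)^{1+2\alpha}}\bigl(1+O(s^{-1})\bigr).
\]
Using this with $\alpha+k$ in place of $\alpha$, for $k=0,\dots,m-1$, proves the second claim.
\end{proof}

\subsection{Laplace's method}
For real $x_i$ the matrix $[S(x_i,x_j)]$ is positive semidefinite, so its determinant lies between $0$ and $\prod_iS(x_i,x_i)$. By \eqref{eq:S1} and \eqref{eq:S2}, the region where some $|x_i|>\frac12$ contributes $O(e^{2ms-0.04s})$ to \eqref{eq:rmscaled}.

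On the cube $[-\frac12,\frac12]^m$ we use \eqref{eq:Theta}. For real $|y|\le1$,
\[
0\le2-y^2-2\sqrt{1-y^2}=\bigl(1-\sqrt{1-y^2}\bigr)^2\le y^4 .
\]
Together with Lemma~\ref{lem:Theta}, this shows that on the cube
\[
\det[S(x_i,x_j)]=e^{2ms}\,\Delta(x)^2e^{-s|x|^2}\Bigl(\Theta(0)+\nabla\Theta(0)\cdot x+O\bigl(|x|^2+s|x|^4\bigr)\Bigr),
\]
where $|x|$ is the Euclidean norm. Substitute $x=u/\sqrt s$ and extend the integration to $\R^m$, at an exponentially small cost. The three terms in the bracket are then of orders $1$, $s^{-1/2}$ and $s^{-1}$, up to polynomial factors in $|u|$. If $\beta=0$, the weight $\rho$ is even and the second term integrates to zero. In either case,
\[
r_m=e^{2ms}s^{-N/2}\biggl(\frac{\Theta(0)}{m!}\int_{\R^m}\Delta(u)^2\prod_{i=1}^m\rho(u_i)e^{-u_i^2}\,du_i+O(\delta_s)\biggr).
\]
Since $\rho(u)e^{-u^2}=e^{\pi i\beta}w(u)$, Heine's formula \cite[Section 2.2]{Szego} shows that the integral equals $m!\prod_{k=0}^{m-1}h_ke^{\pi i\beta}$. Inserting the value of $\Theta(0)$, we get
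\[
r_m=\frac{e^{2ms}}{(2\pi)^m(4s)^{N/2}}\prod_{k=0}^{m-1}h_ke^{\pi i\beta}\,\bigl(1+O(\delta_s)\bigr)
=\omega_0\cdots\omega_{m-1}\bigl(1+O(\delta_s)\bigr).
\]
This proves Theorem~\ref{thm:counts}. \qed

\section{Proof of the main result}\label{sec:proof}

Put $\varepsilon=e^{-\nu}$. Condition \eqref{eq:region} says that $0\le\varepsilon\le e^{-2s}(4s)^{\chi+\alpha}$. Since $p>\chi+\frac12$, Theorem~\ref{thm:counts} gives
\[
q:=\varepsilon\,\frac{r_{p+1}}{r_p}=O(\varepsilon\omega_p)=O\bigl(s^{\chi-p-\frac12}\bigr)=O(s^{-1}).
\]
By \eqref{eq:newton}, $r_{p+j}\,\varepsilon^{p+j}\le q^j\,r_p\,\varepsilon^p$ for all $j\ge0$. Summing the geometric series,
\[
\sum_{m\ge0}r_m\varepsilon^m=\bigl(1+O(s^{-1})\bigr)\sum_{m=0}^pr_m\varepsilon^m .
\]
Because $\omega_{k+1}/\omega_k=O(s^{-1})$, the coefficient of $\varepsilon^m$ in the polynomial $\prod_{k=0}^{p-1}(1+\varepsilon\omega_k)$ is $\omega_0\cdots\omega_{m-1}(1+O(s^{-1}))$ for $0\le m\le p$. By Theorem~\ref{thm:counts}, this is $r_m(1+O(\delta_s))$. All terms are nonnegative, so, uniformly in $\varepsilon\ge0$,
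\[
\sum_{m=0}^pr_m\varepsilon^m=\bigl(1+O(\delta_s)\bigr)\prod_{k=0}^{p-1}(1+\varepsilon\omega_k).
\]
Substituting the last two displays and \eqref{eq:DKV} into \eqref{eq:gen} gives \eqref{eq:main}. Theorem~\ref{thm:main} is proved. \qed

\appendix
\section{Two properties of the kernel}

The large-$z$ expansion of Kummer's function \cite[(13.7.2)]{NIST} gives
\[
\phi(a,b,z)=O\bigl(|e^z|\,|z|^{\re(a-b)}+|z|^{-\re a}\bigr),\qquad z\to\infty,
\]
uniformly in $\arg z$. Hence $A_\alpha(z)$ and $B_\alpha(z)$ are $O(|z|^{-\alpha}e^{|\im z|})$. By \eqref{eq:L},
\begin{equation}\label{eq:growth}
|L_\alpha(z,y)|\le C_s\,|z|^{-1-\alpha}e^{|\im z|},\qquad y\in[-s,s],\quad|z|\ge2s .
\end{equation}
The constant $C_s$ depends on $s$. This is harmless, since \eqref{eq:growth} serves only to justify Cauchy's formula in Lemma~\ref{lem:bound}.

The next identity is the kernel form of the Palm hierarchy of \cite{Buf}.

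\begin{lemma}\label{lem:shift}
Let $P(z)=e^{-iz}\phi(1+\alpha+\beta,2+2\alpha,2iz)$, so that $P(0)=1$. With $\kappa_\alpha$ as in \eqref{eq:kappa},
\[
L_\alpha(z,\zeta)=\kappa_\alpha P(z)P(\zeta)+z\zeta\,L_{\alpha+1}(z,\zeta).
\]
\end{lemma}

\begin{proof}
Kummer's transformation $\phi(a,b,z)=e^z\phi(b-a,b,-z)$ shows that $P$ is real on $\R$ and that $B_\alpha(z)=e^{-iz}\phi(\alpha+\beta,1+2\alpha,2iz)$. Comparing Taylor coefficients gives
\begin{align*}
\phi(a,b,z)-\phi(a-1,b,z)&=\frac zb\,\phi(a,b+1,z),\\
\phi(a,b,z)-\phi(a,b+1,z)&=\frac{az}{b(b+1)}\,\phi(a+1,b+2,z).
\end{align*}
Take $a=1+\alpha+\beta$ and $b=1+2\alpha$, and put $\theta=\frac{1+\alpha+\beta}{(1+\alpha)(1+2\alpha)}$. These relations and the complex conjugate of the second one become
\[
A_\alpha-B_\alpha=\frac{2iz}{1+2\alpha}P,\qquad A_\alpha-P=i\theta zA_{\alpha+1},\qquad B_\alpha-P=-i\bar\theta zB_{\alpha+1}.
\]
For the alternating bilinear form $[f_1,f_2]=f_1(z)f_2(\zeta)-f_1(\zeta)f_2(z)$, it follows that
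\begin{align*}
[A_\alpha,B_\alpha]&=[A_\alpha-B_\alpha,P]+[A_\alpha-P,B_\alpha-P]\\
&=\frac{2i(z-\zeta)}{1+2\alpha}P(z)P(\zeta)+|\theta|^2z\zeta\,[A_{\alpha+1},B_{\alpha+1}].
\end{align*}
Multiply by $c_\alpha/(z-\zeta)$, and use $2ic_\alpha/(1+2\alpha)=\kappa_\alpha$ and $|\theta|^2c_\alpha=c_{\alpha+1}$.
\end{proof}

\end{document}
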